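\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\step}[1]{\medskip\noindent{\bf step #1}}

\title[The critical multi-species Keller--Segel system]{Long time dynamics for the critical multi-species Keller--Segel system: \\ power laws and tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the parabolic-elliptic Keller--Segel system for $n\geq 2$ mutually attracting species in the plane, at critical mass. Solutions with finite second moment are known to converge to a Dirac mass as $t\to+\infty$. We determine the speed and the profile of this concentration.

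Let $|x|^{-m}$ be the slowest decay among the components of the steady state. Then $2<m<4$, except when all the species feel the same total attraction, a case which we exclude. We prove that every solution with nonnegative $L^1$ data, with no symmetry or moment assumption, is asymptotic to one rescaled steady state, whose scale is given by an explicit formula in the initial data. For a finite second moment, this gives
$$\|\rho(t)\|_{L^\infty}\sim c\,t^{\frac{4-m}{m-2}}\quad\hbox{as } t\to+\infty .$$
If the initial mass outside the disc of radius $R$ behaves like $R^{-\theta}$, $0<\theta<2$, it gives
$$\|\rho(t)\|_{L^\infty}\sim c\,t^{\frac{\theta}{m-2}-1}\quad\hbox{as } t\to+\infty .$$
We also obtain a necessary and sufficient condition for infinite time blow up.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}
Let $n\geq2$, $d_i>0$ and $a_{ij}=a_{ji}\geq0$. The multi-species Keller--Segel system, introduced by Wolansky \cite{Wo}, reads
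\be\label{ks}
\left\{\begin{array}{ll}
\partial_t\rho_i=d_i\nabla\cdot(\nabla\rho_i+\rho_i\nabla V_i), & t>0,\ x\in\RR^2,\ 1\le i\le n,\\[1mm]
\displaystyle\nabla V_i=\frac1{2\pi}\sum_ja_{ij}\,\frac{x}{|x|^2}*\rho_j, & \rho_i(0)=\rho_i^0\geq0 .
\end{array}\right.
\ee
The local theory is the same as for one equation, see \cite{We}. For $\rho^0\in L^1$, the usual fixed point argument gives a unique maximal mild solution $\rho=(\rho_1,\dots,\rho_n)\in C([0,T),L^1)$. For $t>0$ it is smooth, and all its space derivatives are in $L^1\cap L^\infty$, locally uniformly in time. It can be continued as long as it remains bounded. The masses $\beta_i=\int\rho_i$ are conserved. We take $\beta_i>0$, so that $\rho_i>0$ for $t>0$. The system and the masses are invariant under translations and under the scaling $\rho\mapsto\ell^2\rho(\ell^2t,\ell x)$.

For $S\subset I=\{1,\dots,n\}$, set
$$\Lambda_S(\beta)=8\pi\sum_{i\in S}\beta_i-\sum_{i,j\in S}a_{ij}\beta_i\beta_j .$$
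Solutions with finite entropy and second moment are global when $\Lambda_S(\beta)>0$ for all $S\neq\emptyset$, and they blow up in finite time when $\Lambda_I(\beta)<0$; see \cite{CEV,HT}. Throughout the paper, the masses are \emph{critical}:
\be\label{crit}
\Lambda_I(\beta)=0,\qquad\Lambda_S(\beta)>0\quad\hbox{for }\emptyset\neq S\neq I .
\ee
This is the analogue of the mass $8\pi$ for one species. It forces $(a_{ij})$ to be irreducible, since otherwise $\Lambda_I=\Lambda_S+\Lambda_{I\setminus S}>0$ for some $S$. The total attraction felt by the species $i$ is
$$m_i=\frac1{2\pi}\sum_ja_{ij}\beta_j .$$
From $\Lambda_I(\beta)=0$ and $0<\Lambda_{I\setminus\{i\}}(\beta)=4\pi\beta_i(m_i-2)-a_{ii}\beta_i^2$, we get
\be\label{mi}
\sum_im_i\beta_i=4\sum_i\beta_i,\qquad m_i>2 .
\ee
Hence either all the $m_i$ are equal to $4$, or
\be\label{unb}
m:=\min_im_i\in(2,4),\qquad\hbox{that is,}\quad\alpha:=\frac{m-2}2\in(0,1).
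\ee
We assume \eqref{unb}. When $(a_{ij})$ is invertible, this excludes at most one vector $\beta$.

By a \emph{steady state} we mean a smooth, bounded and positive solution $Q=(Q_1,\dots,Q_n)$ of $\nabla Q_i+Q_i\nabla V_i=0$, with masses $\beta$ and with a finite moment of some positive order. Steady states exist under \eqref{crit}, by Chipot, Shafrir and Wolansky \cite{CSW}. They are radial and unique up to translation and scaling; see \cite{CSW,LZ} and Lemma \ref{le:Q}. They satisfy $Q_i(x)\sim\kappa_i|x|^{-m_i}$ at infinity, with $\kappa_i>0$. We denote by $Q$ the one which is centered at the origin and whose scale is fixed by
\be\label{norm}
\frac{2\pi\,\Gamma(1-\alpha)}{\alpha}\sum_{i\,:\,m_i=m}\frac{\kappa_i}{(4d_i)^{\alpha}}=1 .
\ee

\subsection{On the flow at critical mass}
For one species of mass $8\pi$, Blanchet, Carrillo and Masmoudi \cite{BCM} proved that solutions with finite entropy and second moment are global and converge to a Dirac mass. Wei \cite{We} extended global existence to all $L^1$ data. Solutions concentrating at a scale of order $(\log t)^{-1/2}$ were constructed by Ghoul and Masmoudi \cite{GM} and by D\'avila, del Pino, Dolbeault, Musso and Wei \cite{DDDMW}. Buseghin and Collot recently showed that this behavior is universal.

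\medskip
\noindent{\bf Concentration for one species {\rm(\cite{BC})}.}
{\it Every solution of the scalar equation with mass $8\pi$ and finite second moment concentrates a steady state as $t\to+\infty$, at a scale of order $(\log t)^{-1/2}$.}
\medskip

With an infinite second moment, scalar solutions may instead converge to a steady state \cite{BCC} or oscillate \cite{LNY}. For systems, the closest result is due to Karmakar and Wolansky.

\medskip
\noindent{\bf Aggregation for several species {\rm(\cite{KW})}.}
{\it Assume \eqref{crit} and $a_{ii}>0$. For data with finite entropy and second moment, there is a global free energy solution, and all its components converge to Dirac masses at one common point as $t\to+\infty$.}
\medskip

This statement gives no speed and no profile. To our knowledge, these were not known under \eqref{unb}, and neither was the behavior of general solutions with infinite second moment.

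\subsection{Statement of the result}
Let
$$P_i(z)=\frac1{\Gamma(m_i/2)}\int_0^zy^{\frac{m_i}2-1}e^{-y}\,dy,$$
and define the weights
\be\label{phi}
\varphi_i(\tau,x)=(m_i-2)\int_0^\tau(\tau-s)^{\alpha-1}P_i\Big(\frac{|x|^2}{4d_is}\Big)ds=\tau^\alpha\,\Phi_i\Big(\frac x{\sqrt\tau}\Big).
\ee
The functions $\Phi_i$ are radial and comparable to $\min(|x|^2,1)$. Our main result says that these weights determine the long time behavior of every solution.

\begin{theorem}[Long time dynamics at critical mass]\label{th:1}
Assume \eqref{crit} and \eqref{unb}. Let $\rho^0\in L^1(\RR^2)$ have nonnegative components with masses $\beta$, and define $\lambda(t)>0$ by
\be\label{law}
\lambda(t)^{m-2}=\min_{\xi\in\RR^2}\ \sum_i\int\varphi_i(t,x-\xi)\,\rho_i^0(x)\,dx .
\ee
Then the solution of \eqref{ks} is global, and there are points $\xi(t)\in\RR^2$ such that
\be\label{conv}
\lambda(t)^2\rho\big(t,\xi(t)+\lambda(t)\,\cdot\,\big)\to Q\quad\hbox{in }L^1\cap L^\infty\quad\hbox{as }t\to+\infty .
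\ee
\end{theorem}

In particular, $\|\rho_i(t)\|_{L^\infty}\sim Q_i(0)\lambda(t)^{-2}$ for all $i$. The possible regimes can now be read off from \eqref{law}.

\begin{corollary}[Rates]\label{cor:1}
In the setting of Theorem \ref{th:1}, the following holds.

\noindent{\rm(i) Finite second moment.} Assume that $\sum_i\int|x|^2\rho_i^0<\infty$. Let $\bar x$ be the barycenter of $\sum_i\rho_i^0/d_i$. Then $\xi(t)\to\bar x$ and
$$\lambda(t)\sim\Big(\sum_i\frac1{2d_i}\int|x-\bar x|^2\rho_i^0\Big)^{\frac1{m-2}}\ t^{-\frac{4-m}{2(m-2)}} .$$

\noindent{\rm(ii) Power tails.} Let $0<\theta<2$. Assume that $R^\theta\int_{|x|>R}\rho_i^0\to c_i$ as $R\to\infty$, where the $c_i\geq0$ are not all zero. Then
$$\lambda(t)\sim\Big(\sum_ic_i\int_0^\infty\Phi_i'(r)\,r^{-\theta}dr\Big)^{\frac1{m-2}}\ t^{\frac12-\frac\theta{2(m-2)}} .$$

\noindent{\rm(iii) Blow up criterion.} One has $\|\rho(t)\|_{L^\infty}\to+\infty$ if and only if
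$$R^{m-2}\sum_i\int_{|x|>R}\rho_i^0\to0\quad\hbox{as }R\to\infty .$$

\noindent{\rm(iv) Oscillations.} There are data for which $\liminf\lambda(t)=0$ and $\limsup\lambda(t)=+\infty$.
\end{corollary}

\noindent{\bf Comments on Theorem \ref{th:1}.}
\smallskip

{\it 1. Power laws.} For one species, $\|\rho(t)\|_{L^\infty}$ grows logarithmically. For systems, it grows like a power of $t$ which depends on the masses. Take for instance $n=2$, $a_{11}=a_{22}=0$ and $a_{12}=1$. Then \eqref{crit} reads $\beta_1\beta_2=4\pi(\beta_1+\beta_2)$, and for $\beta_2<\beta_1$, part (i) gives
$$\|\rho(t)\|_{L^\infty}\sim c\,t^{\frac{8\pi-\beta_2}{\beta_2-4\pi}} .$$
Every positive exponent occurs in this way. The model with one chemical signal,
$$\partial_tu_i=d_i\Delta u_i-\chi_i\nabla\cdot(u_i\nabla c),\qquad-\Delta c=\sum_ju_j,\qquad \chi_i>0,$$
is also covered. With $\sigma_i=\chi_i/d_i$, it corresponds to $\rho_i=u_i/\sigma_i$ and $a_{ij}=\sigma_i\sigma_j$. Condition \eqref{unb} then says that the $\sigma_i$ are not all equal.

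\smallskip
{\it 2. Slowly decaying data.} The rate in (i) is the fastest possible one. By (ii), every intermediate power between this rate and $t^{1/2}$ is attained by $\lambda(t)$. The tail may be carried by any of the species. By (iii), many solutions with infinite second moment still blow up. An explicit formula for the scale in terms of the data was obtained by Gustafson, Nakanishi and Tsai \cite{GNT} for the $2$-equivariant harmonic map heat flow, near the harmonic maps. Theorem \ref{th:1} requires no closeness to a steady state.

\smallskip
{\it 3. On the assumptions.} The proof uses $m<4$ in an essential way. It says nothing about the case $m_1=\dots=m_n=4$, which is the analogue of the scalar equation. Since it uses compactness, it gives no rate for the convergence in \eqref{conv}.

\medskip
\noindent{\bf Notation.}
We write $|\rho|=\sum_i\rho_i$, $|\beta|=\sum_i\beta_i$ and $\tilde\rho=\sum_i\rho_i/d_i$. The disc of center $0$ and radius $r$ is $B_r$. The constants in $\lesssim$ and $\approx$ depend only on $(a_{ij})$, $(d_i)$ and $\beta$, unless stated otherwise. We fix $\zeta\in C_c^\infty(B_2)$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $B_1$. Solutions have masses $\beta$ and the regularity described above. The free energy and its dissipation are
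\begin{align*}
\mathcal F(\rho)&=\sum_i\int\rho_i\log\rho_i+\frac1{4\pi}\sum_{i,j}a_{ij}\iint\log|x-y|\,\rho_i(x)\rho_j(y),\\
\mathcal D(\rho)&=\sum_id_i\int\frac{|\nabla\rho_i+\rho_i\nabla V_i|^2}{\rho_i}.
\end{align*}
By \eqref{mi}, $\mathcal F$ is scale invariant. For bounded solutions with a finite moment of positive order, we have the standard identity
\be\label{diss}
\mathcal F(\rho(s))-\mathcal F(\rho(t))=\int_s^t\mathcal D(\rho(t'))\,dt' .
\ee

\subsection{Strategy of the proof}
\noindent(i) \emph{The formal law.} At the scale $\sqrt t$, with $t$ large, almost all the mass sits in a small core. The remaining mass moves to leading order in the field of a point mass, with generator $d_iL_i$, where
$$L_i=\Delta-m_i\frac x{|x|^2}\cdot\nabla .$$
The probability that a particle starting from $x$ has not reached the core at time $s$ is $P_i(|x|^2/4d_is)$. Thus the initial data feed the second moment of the core at a rate proportional to
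$$h(s)=\sum_i(m_i-2)\int P_i\Big(\frac{|x|^2}{4d_is}\Big)\rho_i^0 .$$
A core of size $\lambda$ stores this second moment in its tail $\lambda^{2\alpha}|x|^{-m}$, which builds up by diffusion. The balance is an Abel equation,
$$\int_0^t(t-s)^{-\alpha}\lambda(s)^{2\alpha}ds=c\int_0^th(s)\,ds,$$
and its inversion suggests \eqref{law}. Nonlocal equations of this kind for the scale appear in gluing constructions, see \cite{dPMW,DDDMW}. This formal computation only serves to find the weights $\varphi_i$.

\smallskip
\noindent(ii) \emph{An almost conserved quantity.} We test the solution at time $T-\tau$ against $\varphi_i(\tau)$. For $m_i=m$, this weight is a backward Gaussian, as in the monotonicity formula of Wei \cite{We}. The main point is a cancellation: near the origin, all the functions $d_i\varphi_i$ agree with one quadratic polynomial, up to an error $O(|x|^p)$ with $p>m$. If the mass at distance $r$ from the core is at most $(\ell/r)^{2\alpha}$, the resulting quantity is then conserved from $\tau=T$ down to $\tau\gg\ell^2$, up to an error which is small compared to $\ell^{2\alpha}$.

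\smallskip
\noindent(iii) \emph{Ancient solutions.} Using (ii) and the free energy, we show that an ancient solution with such a decay bound is a steady state. No spectral information on the linearized operator is needed.

\smallskip
\noindent(iv) \emph{Conclusion.} We take for $\ell$ the best constant in the decay bound. If $\ell$ were much larger than the scale \eqref{law}, then (ii) and (iii) would produce a steady state decaying faster than $|x|^{-m}$, which is impossible. Hence $\ell\lesssim\lambda$, and a second use of (ii) and (iii) identifies the profile and its scale.

\section{The almost conservation law}

We first collect the properties of the steady states, of the weights, and of a quantity which measures the distance to a Dirac mass. We then prove the estimate described in (ii).

\subsection{Steady states and weights}

\begin{lemma}[Steady states]\label{le:Q}
Let $U$ be a steady state.

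\noindent{\rm(i)} The $U_i$ are radial and decreasing about a common point, and $|x|^{m_i}U_i(x)$ has a finite positive limit at infinity.

\noindent{\rm(ii)} $\mathcal F(\rho)\geq\mathcal F(U)$ for every bounded positive $\rho$ with masses $\beta$ and a finite moment of positive order.

\noindent{\rm(iii)} Every steady state is obtained from $U$ by translation and scaling.
\end{lemma}

These facts are essentially contained in \cite{CSW,SW,LZ}. In Appendix \ref{app:A} we give a short proof which does not require $(a_{ij})$ to be invertible.

From now on, we fix $p\in(m,4)$ such that $p\leq m_i$ whenever $m_i>m$.

\begin{lemma}[Properties of the weights]\label{le:phi}
{\rm(i)} For $\tau>0$ and $x\neq0$,
\be\label{adj}
\partial_\tau\varphi_i=d_iL_i\varphi_i+(m_i-2)\tau^{\alpha-1}.
\ee
{\rm(ii)} If $m_i=m$, then $\Phi_i(x)=2\big(1-e^{-|x|^2/4d_i}\big)$.

\noindent{\rm(iii)} Each $\Phi_i$ is radial, increasing and of class $C^2$. Moreover,
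\be\label{Phib}
\Phi_i(x)\approx\min(|x|^2,1),\qquad|\nabla\Phi_i(x)|\lesssim\min(|x|,1),\qquad|\nabla^2\Phi_i(x)|\lesssim1,
\ee
\be\label{Phiexp}
\Big|\nabla^j\Big(\Phi_i(x)-\frac{|x|^2}{2d_i}\Big)\Big|\lesssim|x|^{p-j},\qquad j=0,1,2 .
\ee
\end{lemma}

\begin{proof}
We have $zP_i''+(1-\frac{m_i}2+z)P_i'=0$. Hence $u(s,x)=P_i(|x|^2/4d_is)$ solves $\partial_su=d_iL_iu$ for $x\neq0$, with $u(0^+,x)=1$. Identity \eqref{adj} is Duhamel's formula.

We now view $\Phi_i$ as a function of $z=|x|^2/4d_i$, namely
$$\Phi_i=(m_i-2)\int_0^1(1-s)^{\alpha-1}P_i(z/s)\,ds .$$
If $m_i=m$, the substitution $s=1/(1+y)$ gives
$$\frac{d\Phi_i}{dz}=\frac{2z^\alpha}{\Gamma(\alpha)}\int_0^1(1-s)^{\alpha-1}s^{-\alpha-1}e^{-z/s}ds=\frac{2z^\alpha e^{-z}}{\Gamma(\alpha)}\int_0^\infty y^{\alpha-1}e^{-zy}dy=2e^{-z}.$$
This proves (ii), and also \eqref{Phiexp} for such $i$, since $2<p<4$.

Let $m_i>m$. We have $(m_i-2)\int_0^\infty P_i(z/s)\,ds=2z$, and so
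$$\Phi_i-2z=(m_i-2)\int_0^\infty g(s)P_i(z/s)\,ds,\qquad g(s)=(1-s)^{\alpha-1}\mathbf 1_{s<1}-1 .$$
Since $p\leq m_i$, we have $|(y\partial_y)^jP_i(y)|\lesssim\min(y^{p/2},1)$ for $j\leq2$. Since $g(s)=O(s)$ near $0$ and $1<p/2<2$, the integral $\int_0^\infty|g(s)|s^{-p/2}ds$ is finite. Thus $|(z\partial_z)^j(\Phi_i-2z)|\lesssim z^{p/2}$, which is \eqref{Phiexp}.

Finally, for all $i$, $\Phi_i$ is increasing in $z$ and $|(z\partial_z)^j\Phi_i|\lesssim1$. Together with \eqref{Phiexp}, this gives \eqref{Phib}.
\end{proof}

\subsection{Distance to a Dirac mass}
For a solution $\rho$, we set
$$N_\xi(r,t)=\int\min\Big(\frac{|x-\xi|^2}{r^2},1\Big)|\rho(t,x)|\,dx,\qquad N(r,t)=\min_\xi N_\xi(r,t),$$
$$J(\tau,t)=\min_\xi\sum_i\int\varphi_i(\tau,x-\xi)\rho_i(t,x)\,dx .$$
The minima are attained, because the integrals tend to their supremum as $|\xi|\to\infty$. Formula \eqref{law} reads $\lambda(t)^{2\alpha}=J(t,0)$. We have $0<N\leq|\beta|$. Both $N$ and $N_\xi$ are nonincreasing in $r$, while $r^2N$ and $r^2N_\xi$ are nondecreasing. The quantities $N$ and $J$ are continuous with respect to $\rho(t)\in L^1$. For the rescaled solution $\ell^2\rho(\ell^2t,\ell x)$, they become $N(\ell r,\ell^2t)$ and $\ell^{-2\alpha}J(\ell^2\tau,\ell^2t)$.

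Two elementary facts will be used. First, since $|x|\geq|\xi|/2$ or $|x-\xi|\geq|\xi|/2$,
\be\label{centers}
\min\Big(\frac{|\xi|^2}{r^2},1\Big)\lesssim N_0(r,t)+N_\xi(r,t).
\ee
Second, if $B_r$ carries more than half of the mass and $N(r,t)<|\beta|/2$, then
\be\label{tail}
\int_{|x|>3r}|\rho(t)|\leq N(r,t).
\ee
Indeed, the disc of radius $r$ about an optimal center also carries more than half of the mass. It thus meets $B_r$ and is contained in $B_{3r}$.

For the steady state $\mu^{-2}Q((x-\xi)/\mu)$, we claim that
\be\label{JQ}
\lim_{\tau\to\infty}J(\tau)=\mu^{2\alpha}.
\ee
We may take $\mu=1$ and $\xi=0$. The $\Phi_i$ are increasing and the $Q_i$ are decreasing, so the center $0$ is optimal by the Hardy--Littlewood rearrangement inequality. Since $Q_i\lesssim|x|^{-m}$ and $2<m<4$, dominated convergence gives
$$J(\tau)=\sum_i\int\Phi_i(y)\,\tau^{\frac m2}Q_i(\sqrt\tau y)\,dy\to\sum_{i\,:\,m_i=m}2\kappa_i\int\big(1-e^{-|y|^2/4d_i}\big)\frac{dy}{|y|^m}.$$
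The limit is the left-hand side of \eqref{norm}.

Next, let $\psi$ be smooth and constant outside a compact set. Symmetrizing the interaction term as in \cite{SS}, we get
\be\label{weak}
\frac d{dt}\int\psi\tilde\rho=\int\Delta\psi\,|\rho|-\frac1{4\pi}\sum_{i,j}a_{ij}\iint\frac{(\nabla\psi(x)-\nabla\psi(y))\cdot(x-y)}{|x-y|^2}\rho_i(x)\rho_j(y).
\ee
The kernel is bounded. If $\psi$ is linear on $B_1$, the right-hand side is $O(\int_{|x|>1}|\rho|)$. If $\psi=|x|^2$ on $B_1$, it is $\frac1{2\pi}\Lambda_I(\beta)+O(\int_{|x|>1}|\rho|)$. Fix a function $\chi$ of the second kind with $\chi\approx\min(|x|^2,1)$. Since $\Lambda_I(\beta)=0$, Gronwall's lemma applied to $\int\chi\tilde\rho$ gives, after scaling and translation,
\be\label{prop}
N_\xi(r,t)\approx N_\xi(r,s)\quad\hbox{and}\quad N(r,t)\approx N(r,s)\qquad\hbox{for }|t-s|\leq r^2 .
\ee
Combined with \eqref{Phib}, this yields
\be\label{JN}
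J(\tau,t)\approx\tau^\alpha N(\sqrt\tau,s)\qquad\hbox{for }|t-s|\leq\tau .
\ee

A solution is bounded as soon as a definite part of its mass stays away from the point under consideration.

\begin{lemma}[Local regularity]\label{le:reg}
Let $\eta>0$, and let $\rho$ be a solution on $[-1,0]$ such that
$$M:=\sup_{-1\leq t\leq0}\int_{B_1}|\rho(t)|\leq|\beta|-\eta .$$
Then $|\rho(0,0)|\leq C_\eta M$.
\end{lemma}

The proof is given in Appendix \ref{app:B}. If $N(1,t)\geq\eta$, then every disc of radius $(\eta/2|\beta|)^{1/2}$ carries a mass at most $|\beta|-\eta/2$. Therefore \eqref{prop} and a rescaled form of Lemma \ref{le:reg} show that, for a solution on $[t-r^2,t]$,
\be\label{Linf}
N(r,t)\geq\eta\quad\Longrightarrow\quad\|\rho(t)\|_{L^\infty}\leq C_\eta r^{-2}.
\ee
By iteration of \eqref{prop}, $N(r,t)$ is bounded below on bounded time intervals, for each fixed $r$. Hence \emph{all solutions are global}.

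\subsection{Almost conservation of $J$}
We begin with one dyadic range of the variable $\tau$.

\begin{lemma}[One dyadic step]\label{le:step}
There is $\delta>0$ with the following property. Let $\rho$ be a solution on $[0,t_1]$, $0<t_1\leq\frac12$, and let $E>0$ be such that
\be\label{hypE}
N(1,0)\leq E,\qquad N(r,t)\leq E\,t^{\alpha-1}r^{-2\alpha}\quad\hbox{for }0<r\leq1,\ 0<t\leq t_1 .
\ee
Then $|J(1-t_1,t_1)-J(1,0)|\lesssim E^{1+\delta}$.
\end{lemma}

\begin{proof}
Both values of $J$ are $O(1)$, so we may assume that $E$ is small. Write $\tau=1-t\in[\frac12,1]$. Define $\gamma\in(\frac12,1]$, a small radius $r$, and $\delta$ by
$$\gamma=\min\Big(\frac{p-1}2,1\Big),\qquad r^{10}=E^{\gamma-\frac12},\qquad\delta=\frac{(p-m)(2\gamma-1)}{20}.$$
Then $r^{p-m}=E^\delta$ and $\sqrt E\leq r^{10}$.

Take as origin an optimal center for either $J(1,0)$ or $J(1-t_1,t_1)$. We will prove that, for both choices,
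\be\label{goal}
\Big|\Big[\sum_i\int\varphi_i(1-t,x)\rho_i(t,x)\,dx\Big]_{t=0}^{t=t_1}\Big|\lesssim E\,r^{p-m}.
\ee
The first choice gives the upper bound on $J(1-t_1,t_1)-J(1,0)$, and the second one gives the lower bound. In both cases, \eqref{Phib} and \eqref{prop} imply
\be\label{N1}
N_0(1,t)\lesssim E\qquad\hbox{on }[0,t_1].
\ee

\step1 The origin is a good center at the scale $r$. We claim that
\be\label{recenter}
N_0(r,t)\lesssim N(r,t)+Er^7\qquad\hbox{on }[0,t_1].
\ee
Let $b(t)=\int x\,\zeta\,\tilde\rho$. At the time where the origin is optimal, we have $\sum_i\int\nabla\varphi_i\,\rho_i=0$. By \eqref{Phib} and \eqref{Phiexp},
$$\Big|\tau^{1-\alpha}\nabla\varphi_i-\frac{x\zeta}{d_i}\Big|\lesssim\min(|x|,1)^{p-1}.$$
Hence $|b|\lesssim E^\gamma$ at that time, by \eqref{N1} and H\"older's inequality. Since $x\zeta$ is linear on $B_1$, \eqref{weak} gives $|b'|\lesssim E$. Thus $|b|\lesssim E^\gamma$ on $[0,t_1]$, and
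$$\Big|\int_{B_r}x\,\tilde\rho\Big|\lesssim E^\gamma+\frac Er\lesssim\frac{E^\gamma}r .$$
Let $\xi$ be optimal for $N(r,t)$. By \eqref{N1}, we have $N_\xi(r,t)\leq N_0(r,t)\lesssim E/r^2\ll1$. So \eqref{centers} gives $|\xi|\lesssim\sqrt E\ll r$. In particular, $\int_{|x|>r}|\rho|\lesssim N(r,t)$. On $B_r$, we use $|x|^2\leq|x-\xi|^2+2\xi\cdot x$ to get
$$\int_{B_r}|x|^2\tilde\rho\lesssim r^2N(r,t)+\frac{E^{\gamma+\frac12}}r=r^2\big(N(r,t)+Er^7\big).$$
This proves \eqref{recenter}.

\step2 Inner and outer parts. We split $\rho_i=\rho_i^{\rm in}+\rho_i^{\rm out}$, with $\rho_i^{\rm in}=\rho_i\mathbf 1_{B_{r/2}}$, and we set $\mu_i=\int\rho_i^{\rm out}$. By \eqref{N1},
\be\label{inout}
\mu_i\lesssim Er^{-2},\qquad\int|x|\rho_i^{\rm in}\lesssim\sqrt E .
\ee
For $|x|\geq r/2$, the disc of center $x$ and radius $\min(r/4,\sqrt t)$ carries a mass $O(Er^{-2})$ at all times. Lemma \ref{le:reg} gives $\|\rho_i^{\rm out}(t)\|_{L^\infty}\lesssim Er^{-4}t^{-1}$. Therefore
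\be\label{W}
\Big\|\frac1{|x|}*\rho_i^{\rm out}\Big\|_{L^\infty}\lesssim\|\rho_i^{\rm out}\|_{L^1}^{\frac12}\|\rho_i^{\rm out}\|_{L^\infty}^{\frac12}\lesssim Er^{-3}t^{-\frac12}.
\ee
We also make the weights exactly quadratic near the origin. Let
$$R_i=\varphi_i-\tau^{\alpha-1}\frac{|x|^2}{2d_i},\qquad\psi_i=\varphi_i-\zeta\Big(\frac xr\Big)R_i,\qquad X_i=d_i\nabla\psi_i .$$
By \eqref{Phiexp}, we have $|\nabla^jR_i|\lesssim|x|^{p-j}$ for $j\leq2$, and $|\partial_\tau R_i|\lesssim|x|^p$. Hence $X_i=\tau^{\alpha-1}x$ on $B_r$, $|X_i|\lesssim\min(|x|,1)$ on $\RR^2$, and
\be\label{diffw}
\int|\psi_i-\varphi_i|\,\rho_i\lesssim r^{p-2}E\leq r^{p-m}E .
\ee
Moreover, \eqref{adj} gives
\be\label{adjerr}
\big|-\partial_\tau\psi_i+d_iL_i\psi_i+(m_i-2)\tau^{\alpha-1}\big|\lesssim r^{p-2}\qquad\hbox{for }|x|\geq r/2 .
\ee

\step3 The time derivative. From \eqref{ks},
\be\label{deriv}
\frac d{dt}\sum_i\int\psi_i\rho_i=\sum_i\int(-\partial_\tau\psi_i+d_i\Delta\psi_i)\rho_i-\mathcal I,
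\ee
where
$$\mathcal I=\frac1{2\pi}\sum_{i,j}a_{ij}\iint X_i(x)\cdot\frac{x-y}{|x-y|^2}\,\rho_i(x)\rho_j(y).$$
The inner part of the first sum in \eqref{deriv} is
\be\label{lin}
2\tau^{\alpha-1}\sum_i(\beta_i-\mu_i)+O\big(r^2N_0(r,t)\big).
\ee
We split $\mathcal I$ into four terms, according to whether $x$ and $y$ are inner or outer. Below, ${\rm Err}$ stands for any quantity which is $O(E^{3/2}r^{-5}t^{-1/2})$, and hence $O(Er^5t^{-1/2})$.

If $x$ and $y$ are both inner, we symmetrize. By \eqref{mi}, the contribution is
$$\frac{\tau^{\alpha-1}}{4\pi}\sum_{i,j}a_{ij}(\beta_i-\mu_i)(\beta_j-\mu_j)=\tau^{\alpha-1}\Big(2|\beta|-\sum_im_i\mu_i\Big)+{\rm Err}.$$
The two terms where $y$ is outer are ${\rm Err}$, by \eqref{W} and $\int|X_i|\rho_i\lesssim\sqrt E$. If $x$ is outer and $y$ is inner, we use
$$\Big|\frac{x-y}{|x-y|^2}-\frac x{|x|^2}\Big|=\frac{|y|}{|x|\,|x-y|}.$$
Since $|X_i|\lesssim|x|$, estimates \eqref{inout} and \eqref{W} show that this last contribution is
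$$\sum_im_i\int X_i\cdot\frac x{|x|^2}\,\rho_i^{\rm out}+{\rm Err}.$$
We insert these expressions and \eqref{lin} into \eqref{deriv}. The terms $2|\beta|\tau^{\alpha-1}$ cancel, and we are left with
\begin{align*}
\frac d{dt}\sum_i\int\psi_i\rho_i={}&\sum_i\int\big(-\partial_\tau\psi_i+d_iL_i\psi_i+(m_i-2)\tau^{\alpha-1}\big)\rho_i^{\rm out}\\
&+O\big(r^2N_0(r,t)\big)+{\rm Err}.
\end{align*}
Now $\mu_i\leq4N_0(r,t)$ and $p-2-2\alpha=p-m$. Hence \eqref{adjerr}, \eqref{recenter} and \eqref{hypE} give
$$\Big|\frac d{dt}\sum_i\int\psi_i\rho_i\Big|\lesssim r^{p-2}N_0(r,t)+Er^5t^{-\frac12}\lesssim E\,r^{p-m}\big(t^{\alpha-1}+t^{-\frac12}\big).$$
Integrating on $(0,t_1)$ and using \eqref{diffw}, we obtain \eqref{goal}.
\end{proof}

\begin{proposition}[Almost conservation law]\label{pr:cons}
Let $\rho$ be a solution on $[0,T]$, and let $\ell>0$. Assume that $N(\sqrt T,0)\leq(\ell^2/T)^\alpha$ and
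\be\label{hypl}
N(r,t)\leq\Big(\frac Tt\Big)^{1-\alpha}\Big(\frac\ell r\Big)^{2\alpha}\qquad\hbox{for }0<r\leq\sqrt T,\ 0<t\leq T .
\ee
Then, for all $0<\tau\leq T$,
\be\label{cons}
|J(\tau,T-\tau)-J(T,0)|\lesssim\ell^{2\alpha}\Big(\frac{\ell^2}\tau\Big)^{\alpha\delta}.
\ee
\end{proposition}

\begin{proof}
Let $\sigma=2^{-j}T>\tau$, with $j\geq0$, and let $\sigma'=\max(\sigma/2,\tau)$. The solution $\sigma\rho(T-\sigma+\sigma t,\sqrt\sigma x)$ satisfies \eqref{hypE} with $E=2(\ell^2/\sigma)^\alpha$. For $j=0$, this is the assumption. For $j\geq1$, it follows from \eqref{hypl}, since $T/t\leq2$ on $[T-\sigma,T]$. Lemma \ref{le:step} gives
$$|J(\sigma',T-\sigma')-J(\sigma,T-\sigma)|\lesssim\sigma^\alpha E^{1+\delta}\lesssim\ell^{2\alpha}(\ell^2/\sigma)^{\alpha\delta}.$$
The sum over $j$ is geometric, and \eqref{cons} follows.
\end{proof}

\section{Proof of Theorem \ref{th:1}}

Global existence was obtained after \eqref{Linf}. We now derive \eqref{conv} from Proposition \ref{pr:cons} and from a rigidity property of ancient solutions.

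\subsection{A scale invariant statement}
For a sequence of solutions $\rho^k$, we write $N^k$ and $J^k$ for the associated quantities.

\begin{proposition}[Solutions starting near a Dirac mass]\label{pr:main}
Let $\rho^k$ be solutions on $[0,1]$ such that $\e_k:=N^k(1,0)\to0$. Define $\lambda_k$ by $\lambda_k^{2\alpha}=J^k(1,0)$. Then
$$\inf_{\xi\in\RR^2}\big\|\lambda_k^2\rho^k(1,\xi+\lambda_k\,\cdot\,)-Q\big\|_{L^1\cap L^\infty}\to0 .$$
\end{proposition}

Theorem \ref{th:1} follows. Indeed, given $t_k\to+\infty$, let $\rho^k(t,x)=t_k\rho(t_kt,\sqrt{t_k}\,x)$. Then $\e_k\leq N_0(\sqrt{t_k},0)\to0$ by dominated convergence, and $\lambda_k=\lambda(t_k)/\sqrt{t_k}$.

It is enough to prove Proposition \ref{pr:main} along a subsequence. This is done in the next four subsections.

\subsection{Compactness}

\begin{lemma}[Compactness]\label{le:comp}
Let $T_k,R_k\in(0,\infty]$ tend to $\infty$, and let $\rho^k$ be solutions on $(-T_k,0]$. Assume that, for some $c_0,C_0>0$,
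$$N^k(1,0)\geq c_0,\qquad N^k(r,t)\leq C_0r^{-2\alpha}\quad\hbox{for }0<r<R_k,\ -T_k<t\leq0 .$$
After space translations and extraction, $\rho^k$ converges to a solution $\rho^\infty$ on $(-\infty,0]$. The convergence holds in $C^1_{\rm loc}$, and in $L^1\cap L^\infty$ for each $t$. The limit satisfies $N^\infty(r,t)\leq C_0r^{-2\alpha}$ for all $r>0$ and $t\leq0$. Moreover, for some $C$ independent of $k$,
\be\label{tight}
\int_{|x|>r}|\rho^k(0)|\leq Cr^{-2\alpha}\qquad\hbox{for }0<r<R_k .
\ee
\end{lemma}

\begin{proof}
Fix $R$ with $C_0R^{-2\alpha}<|\beta|/2$, and translate so that the origin is optimal for $N^k(R,0)$. Then $B_R$ carries more than half of the mass. Estimate \eqref{tight} follows from \eqref{tail} for $r\geq3R$, and it is trivial for $r\leq3R$. Since $\alpha<1$, it implies $N_0^k(r,0)\leq C'r^{-2\alpha}$ for $r<R_k$. By \eqref{prop}, the sequence $\rho^k(t)$ is tight for each $t$.

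By iteration of \eqref{prop}, $N^k(1,t)$ is bounded below on bounded time intervals. By \eqref{Linf}, $\rho^k$ is bounded in $L^\infty$ on such intervals. Duhamel's formula then bounds all its derivatives in $L^1\cap L^\infty$. We extract a subsequence which converges locally with all its derivatives. Tightness gives convergence in $L^1$, so the limit has masses $\beta$ and inherits the bound on $N$. Convergence in $L^\infty$ follows from convergence in $L^1$ and the gradient bound.
\end{proof}

\subsection{Rigidity of ancient solutions}

\begin{proposition}[Liouville property]\label{pr:liou}
Let $\rho$ be a solution on $(-\infty,0]$ such that
$$\sup_{r>0,\ t\leq0}r^{2\alpha}N(r,t)<\infty .$$
Then $\rho$ is a steady state.
\end{proposition}

\begin{proof}
By \eqref{tail} and \eqref{prop}, $\int|x|^\alpha|\rho(t)|$ is locally bounded in $t$. Thus \eqref{diss} holds.

\step1 A nontrivial limit in the past. Define $\ell(t)>0$ by
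$$\ell(t)^{2\alpha}=\sup_{r>0,\ t'\leq t}r^{2\alpha}N(r,t').$$
This function is nondecreasing. We can therefore choose $t_k\leq-k$ such that
$$\sup_{r>0}r^{2\alpha}N(r,t_k)\geq\tfrac12\ell(-k)^{2\alpha}\geq\tfrac12\ell(t_k)^{2\alpha}.$$
Let $\ell_k=\ell(t_k)$ and $\rho^k(t,x)=\ell_k^2\rho(t_k+\ell_k^2t,\ell_kx)$. Then
\be\label{half}
N^k(r,t)\leq r^{-2\alpha}\quad\hbox{for }r>0,\ t\leq0,\qquad\sup_{r>0}r^{2\alpha}N^k(r,0)\geq\tfrac12 .
\ee
We claim that $N^k(1,0)\gtrsim1$. Let $R\geq1$. For $r\geq R$, we apply Proposition \ref{pr:cons} on the interval $[-r^2,0]$, with $\ell=1$ and $\tau=R^2$. By \eqref{JN}, this gives
$$r^{2\alpha}N^k(r,0)\lesssim R^{2\alpha}N^k(R,0)+R^{-2\alpha\delta}.$$
For $r\leq R$, we have $N^k(r,0)\leq\min\big(|\beta|,R^2r^{-2}N^k(R,0)\big)$, and so
$$r^{2\alpha}N^k(r,0)\leq|\beta|^{1-\alpha}\big(R^2N^k(R,0)\big)^\alpha .$$
Fix $R$ large. The two estimates and \eqref{half} give $N^k(1,0)\geq N^k(R,0)\gtrsim1$, as claimed. Lemma \ref{le:comp}, with $T_k=R_k=\infty$, provides a limit $\rho^\infty$.

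\step2 The free energy. After the translations of Lemma \ref{le:comp}, the functions $\rho^k(0)$ converge in $L^1\cap L^\infty$. By \eqref{tight}, their moments of order $\alpha$ are bounded. Hence
$$\mathcal F(\rho(t_k))=\mathcal F(\rho^k(0))\to\mathcal F(\rho^\infty(0)).$$
Since $\mathcal F(\rho(t))$ is nonincreasing, it tends to this finite value as $t\to-\infty$. By \eqref{diss} and scaling,
$$\int_{-\infty}^0\mathcal D(\rho^k)\,dt=\int_{-\infty}^{t_k}\mathcal D(\rho)\,dt\to0 .$$
By the Cauchy--Schwarz inequality, the fluxes $\nabla\rho_i^k+\rho_i^k\nabla V_i^k$ tend to $0$ in $L^2_tL^1_x$. Thus $\rho^\infty$ is a steady state. Lemma \ref{le:Q} (ii) now gives
$$\mathcal F(\rho(0))\geq\mathcal F(\rho^\infty)=\lim_{t\to-\infty}\mathcal F(\rho(t)).$$
By \eqref{diss}, $\mathcal D(\rho)$ vanishes identically, and $\rho$ is a steady state.
\end{proof}

\subsection{The decay bound}
We return to the sequence of Proposition \ref{pr:main}. Let
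$$K_k=\e_k+\sup_{0<r\leq1,\ 0<t\leq1}t^{1-\alpha}r^{2\alpha}N^k(r,t).$$
This number is finite, since $N^k\leq|\beta|$. We claim that
\be\label{Kb}
\sup_k\,K_k/\e_k<\infty .
\ee

By \eqref{prop}, for $0<r\leq1$ and $0\leq t\leq1$,
\be\label{crude}
N^k(r,t)\leq r^{-2}N^k(1,t)\lesssim\e_kr^{-2}.
\ee
For $0<T\leq1$, we also have $N^k(\sqrt T,0)\leq\e_k/T\leq K_k/T$. Hence Proposition \ref{pr:cons} applies to $\rho^k$ on $[0,T]$, with $\ell^{2\alpha}=K_kT^{\alpha-1}$. Since $J^k(T,0)\lesssim\e_kT^{\alpha-1}$, it follows from \eqref{cons} and \eqref{JN} that
\be\label{improve}
N^k(r,T)\lesssim\Big(\frac\ell r\Big)^{2\alpha}\Big[\frac{\e_k}{K_k}+\Big(\frac\ell r\Big)^{2\alpha\delta}\Big]\qquad\hbox{for }0<r\leq\sqrt T .
\ee

\noindent{\bf Proof of \eqref{Kb}.}
Assume that $K_k/\e_k\to\infty$ along a subsequence. For large $k$, there are $r_k,T_k\in(0,1]$ such that
\be\label{pick}
N^k(r_k,T_k)\geq\frac12\Big(\frac{\ell_k}{r_k}\Big)^{2\alpha},\qquad\hbox{where }\ell_k^{2\alpha}=K_kT_k^{\alpha-1}.
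\ee
Comparing with \eqref{crude}, we get $K_k\lesssim\e_k(T_k/r_k^2)^{1-\alpha}$. Thus $T_k/r_k^2\to\infty$, and \eqref{improve} applies at $(r_k,T_k)$. Together with \eqref{pick}, it gives $r_k\lesssim\ell_k$. On the other hand, \eqref{pick} and $N^k\leq|\beta|$ give $\ell_k\lesssim r_k$. Therefore
$$r_k\approx\ell_k,\qquad T_k/\ell_k^2\to\infty,\qquad N^k(\ell_k,T_k)\gtrsim1 .$$

Consider the solutions $\ell_k^2\rho^k(T_k+\ell_k^2t,\ell_kx)$ for $-T_k/(2\ell_k^2)<t\leq0$. By the definition of $K_k$, they satisfy $N(r,t)\leq2r^{-2\alpha}$ for $r\leq1/\ell_k$. Lemma \ref{le:comp} applies, and the limit is a steady state by Proposition \ref{pr:liou}. Passing to the limit in \eqref{improve}, we see that this steady state satisfies
$$r^{2\alpha}N(r)\lesssim r^{-2\alpha\delta}\qquad\hbox{for all }r>0 .$$
This contradicts \eqref{JQ} and \eqref{JN}, and \eqref{Kb} is proved.

\subsection{Identification of the profile}
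In this subsection, constants may depend on the bound \eqref{Kb}. By \eqref{JN}, we have $K_k\approx\e_k\approx\lambda_k^{2\alpha}$. Let
$$\hat\rho^k(t,x)=\lambda_k^2\rho^k(1+\lambda_k^2t,\lambda_kx),$$
and denote by $\hat N^k$ and $\hat J^k$ the associated quantities. By the definition of $K_k$,
$$\hat N^k(r,t)\lesssim r^{-2\alpha}\qquad\hbox{for }0<r\leq\lambda_k^{-1},\ -\tfrac12\lambda_k^{-2}\leq t\leq0 .$$
Proposition \ref{pr:cons}, with $T=1$ and $\ell^{2\alpha}=K_k$, gives
\be\label{Jone}
|\hat J^k(\tau,-\tau)-1|\lesssim\tau^{-\alpha\delta}\qquad\hbox{for }0<\tau\leq\lambda_k^{-2}.
\ee
Taking a large fixed $\tau$ in \eqref{Jone} and using \eqref{JN}, we get $\hat N^k(1,0)\geq\hat N^k(\sqrt\tau,0)\gtrsim1$.

By Lemma \ref{le:comp}, Proposition \ref{pr:liou} and Lemma \ref{le:Q}, after translations and extraction, $\hat\rho^k(t)$ converges in $L^1\cap L^\infty$, for each $t\leq0$, to one steady state $\mu^{-2}Q(\cdot/\mu)$. Passing to the limit in \eqref{Jone}, we find that this steady state satisfies $J(\tau)\to1$ as $\tau\to\infty$. By \eqref{JQ}, $\mu=1$. Proposition \ref{pr:main} and Theorem \ref{th:1} are proved. \qed

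\subsection{Proof of Corollary \ref{cor:1}}
Recall that $\lambda(t)^{2\alpha}=J(t,0)\approx t^\alpha N(\sqrt t,0)$.

\smallskip
(i) By Lemma \ref{le:phi}, $t^{1-\alpha}\varphi_i(t,x)$ is comparable to $\min(|x|^2,t)$, and it converges locally uniformly to $|x|^2/2d_i$. Thus the optimal centers in \eqref{law} are bounded, and by dominated convergence,
$$t^{1-\alpha}J(t,0)\to\min_\xi\sum_i\frac1{2d_i}\int|x-\xi|^2\rho_i^0 .$$
The minimum is attained at $\bar x$, which gives the rate. By \eqref{weak} and truncation, the barycenter and the second moment of $\tilde\rho$ are conserved. Since $\tilde\rho(t)$ concentrates at $\xi(t)$, we get $\xi(t)\to\bar x$.

\smallskip
(ii) By dominated convergence,
$$\int\Phi_i\Big(\frac x{\sqrt t}\Big)\rho_i^0=\int_0^\infty\Phi_i'(r)\Big(\int_{|x|>r\sqrt t}\rho_i^0\Big)dr=t^{-\frac\theta2}\Big(c_i\int_0^\infty\Phi_i'(r)r^{-\theta}dr+o(1)\Big).$$
It remains to see that optimizing the center lowers the sum over $i$ only by $o(\e)$, where $\e=t^{-\theta/2}$. Here constants may depend on $\rho^0$. By \eqref{centers}, an optimal center $\sqrt t\,y$ satisfies $|y|\lesssim\sqrt\e$. By \eqref{Phib},
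$$|\Phi_i(x-y)-\Phi_i(x)|\lesssim|y|\min(|x|,1)+|y|^2 .$$
Hence moving the center changes the contribution of $\{|x|>R\}$ by $O\big(\e(\int_{|x|>R}|\rho^0|)^{1/2}\big)$. The contribution of $B_R$ is nonnegative for every center, and it is $O(R^2/t)=o(\e)$ for the center $0$. We conclude by letting $t\to\infty$, then $R\to\infty$.

\smallskip
(iii) By Theorem \ref{th:1}, $\|\rho(t)\|_{L^\infty}\to\infty$ if and only if $r^{2\alpha}N(r,0)\to0$ as $r\to\infty$. By \eqref{tail}, this implies the stated condition. The converse follows from $\alpha<1$ and
$$N(r,0)\leq N_0(r,0)=\int_0^12s\Big(\int_{|x|>sr}|\rho^0|\Big)ds .$$

\smallskip
(iv) Put a mass $R_k^{-\alpha}$ of the first species in each annulus $R_k<|x|<2R_k$, and all the remaining mass in $B_1$. For $r=R_k/3$, \eqref{tail} gives $r^{2\alpha}N(r,0)\gtrsim R_k^\alpha\to\infty$. For $r=R_{k+1}^{1/4}$, we have
$$r^{2\alpha}N_0(r,0)\lesssim R_{k+1}^{-\frac{1-\alpha}2}R_k^2+R_{k+1}^{-\frac\alpha2}\to0,$$
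provided that $R_k$ increases fast enough. \qed

\appendix

\section{Proof of Lemma \ref{le:Q}}\label{app:A}

The symmetry is obtained by the isoperimetric method, as in Chanillo and Kiessling \cite{CK}. The use of mass variables for radial densities is close to Calvez and Carrillo \cite{CC}.

\step1 Decay. Since $U$ is bounded and has a finite moment, the potentials $V_i=\frac1{2\pi}\sum_ja_{ij}\log|\cdot|*U_j$ are well defined, and $V_i(x)=m_i\log|x|+o(1)$ at infinity. Each $U_i$ is a multiple of $e^{-V_i}$, which gives its asymptotics. The functions $v_i=\log U_i$ solve $-\Delta v_i=\sum_ja_{ij}e^{v_j}$. They are thus real analytic, and their level sets have measure zero.

\step2 Symmetry. Let $M_j(s)$ be the supremum of $\int_\Omega U_j$ over the sets $\Omega$ of area $s$. Its derivative is the decreasing rearrangement of $U_j$. Fix $i$, and let $\Omega_h=\{v_i>h\}$ and $s(h)=|\Omega_h|$. For a regular value $h$, the isoperimetric and Cauchy--Schwarz inequalities give
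\begin{align*}
4\pi s(h)\leq|\partial\Omega_h|^2&\leq\int_{\partial\Omega_h}\frac1{|\nabla v_i|}\int_{\partial\Omega_h}|\nabla v_i|\\
&=-s'(h)\sum_ja_{ij}\int_{\Omega_h}U_j\leq-s'(h)\sum_ja_{ij}M_j(s(h)).
\end{align*}
We multiply by $e^h=M_i'(s(h))$, integrate in $h$, and sum over $i$. This gives
$$4\pi|\beta|\leq\sum_{i,j}a_{ij}\int_0^\infty M_i'M_j\,ds=\frac12\sum_{i,j}a_{ij}\beta_i\beta_j=4\pi|\beta| .$$
Hence all the above inequalities are equalities for almost every $h$. For such $h$, the set $\Omega_h$ is a disc, $|\nabla v_i|$ is constant on its boundary, and $\Omega_h$ is a superlevel set of $U_j$ whenever $a_{ij}>0$.

Near a regular value, the level curves of $v_i$ thus form a smooth family of circles. Their normal speed $1/|\nabla v_i|$ is constant along each circle, so they are concentric. By analyticity, $v_i$ is radial. The centers of $U_i$ and $U_j$ agree when $a_{ij}>0$, and so all centers agree by irreducibility. We take this center as origin. Finally, $U_i'=-U_iV_i'<0$. This proves (i).

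\step3 Minimality. Symmetric decreasing rearrangement does not increase $\mathcal F$, by the Riesz inequality for the logarithmic kernel \cite{CL}. So we may assume that $\rho$ is radial and nonincreasing. For $0<z<\beta_i$, let $X_i(z)$ be the logarithm of the radius of the centered disc in which $\rho_i$ has mass $z$. Define $Y_i(z)$ in the same way from $U_i$. We have $2\pi e^{2X_i}\rho_i(e^{X_i})X_i'=1$. By Newton's theorem,
$$\mathcal F(\rho)=-|\beta|\log2\pi-\sum_i\int(\log X_i'+2X_i)\,dz+\frac1{4\pi}\sum_{i,j}a_{ij}\iint\max\big(X_i(z),X_j(z')\big)\,dz\,dz' .$$
Let
$$w_i(z)=\frac1{2\pi}\sum_ja_{ij}\,\big|\{z':Y_j(z')<Y_i(z)\}\big| .$$
At $r=e^{Y_i(z)}$, we have $w_i=rV_i'=-rU_i'/U_i$ and $1/Y_i'=2\pi r^2U_i$. Therefore
\be\label{EL}
(1/Y_i')'=2-w_i .
\ee
By convexity of the maximum, \eqref{EL} and an integration by parts,
\begin{align}
\mathcal F(\rho)-\mathcal F(U)&\geq\sum_i\int\Big(-\log\frac{X_i'}{Y_i'}+(w_i-2)(X_i-Y_i)\Big)dz\nonumber\\
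&=\sum_i\int\Big(\frac{X_i'}{Y_i'}-1-\log\frac{X_i'}{Y_i'}\Big)dz\geq0 .\label{cvx}
\end{align}
The boundary terms vanish, because $1/Y_i'\lesssim\min(z,\beta_i-z)$, while $X_i$ and $Y_i$ are monotone and integrable. This proves (ii).

\step4 Uniqueness. Suppose that $\rho$ is another steady state, centered at the origin. By (ii), $\mathcal F(\rho)=\mathcal F(U)$. So \eqref{cvx} gives $X_i=Y_i+c_i$ for some constants $c_i$. By \eqref{EL}, the functions $w_i$ are the same for $\rho$ and for $U$:
$$\sum_ja_{ij}\big|\{Y_j<Y_i(z)+c_i-c_j\}\big|=\sum_ja_{ij}\big|\{Y_j<Y_i(z)\}\big| .$$
If $c_i$ is maximal, this forces $c_j=c_i$ whenever $a_{ij}>0$. By irreducibility, all the $c_i$ are equal, which proves (iii). \qed

\section{Proof of Lemma \ref{le:reg}}\label{app:B}

We rescale at a well chosen point, as in \cite{PQS}, and rule out the limit by the second moment.

\step1 Smaller masses are subcritical. Let $0\leq\beta_i'\leq\beta_i$, with $\beta'\neq0$ and $\beta'\neq\beta$. We claim that $\Lambda_I(\beta')>0$. The function $\Lambda_I$ is concave in each variable, so
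$$\Lambda_I(\beta')\geq\sum_{S\subset I}\Lambda_S(\beta)\prod_{i\in S}\frac{\beta_i'}{\beta_i}\prod_{i\notin S}\Big(1-\frac{\beta_i'}{\beta_i}\Big).$$
All the terms are nonnegative. Since $n\geq2$, there are $i\neq j$ with $\beta_i'>0$ and $\beta_j'<\beta_j$. The term with $S=\{l:\beta_l'>0\}\setminus\{j\}$ is then positive, by \eqref{crit}.

\step2 A first bound. We claim that $|\rho|\leq C_\eta$ on $[-\frac14,0]\times B_{1/2}$. Suppose that a sequence $\rho^k$ contradicts this. Let $D(t,x)=\frac34-\max(|x|,\sqrt{|t|})$, and let $(t_k,x_k)$ maximize $D^2|\rho^k|$ on $\{D\geq0,\ t\leq0\}$. Set
$$\ell_k=|\rho^k(t_k,x_k)|^{-\frac12},\qquad R_k=\frac{D(t_k,x_k)}{2\ell_k}\to\infty .$$
The solutions $\omega^k(t,x)=\ell_k^2\rho^k(t_k+\ell_k^2t,x_k+\ell_kx)$ satisfy $|\omega^k(0,0)|=1$, and $|\omega^k|\leq4$ on $[-R_k^2,0]\times B_{R_k}$. Their drifts are thus uniformly bounded on $[-R_k^2,0]\times B_{R_k-1}$.

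By the interior H\"older estimate \cite[Chapter VI]{Li}, a subsequence converges locally uniformly on $(-\infty,0]\times\RR^2$ to some $\omega$. The drifts also converge, because the mass at distance more than $R$ contributes $O(1/R)$. Hence $\omega$ is a bounded ancient solution of the system, with $|\omega(0,0)|=1$. Its masses $\beta_i'\leq\beta_i$ are constant in time, since its drifts are bounded. By assumption, $|\beta'|\leq|\beta|-\eta$. Step 1 gives $\Lambda_I(\beta')>0$.

Let $y(t)=\int R^2\chi(x/R)\,\tilde\omega(t,x)\,dx\geq0$. By \eqref{weak},
$$y'\geq\frac{\Lambda_I(\beta')}{2\pi}-C\int_{|x|>R}|\omega|\geq\frac{\Lambda_I(\beta')}{2\pi}-\frac{C'y}{R^2}.$$
By dominated convergence, $y(0)=o(R^2)$ as $R\to\infty$. For large $R$, a continuity argument backward in time then gives $y\leq y(0)$ and $y'\geq\Lambda_I(\beta')/4\pi$ on $(-\infty,0]$. This contradicts $y\geq0$.

\step3 Conclusion. By step 2, the drifts $\nabla V_i$ are bounded by $C_\eta$ on $[-\frac14,0]\times B_{1/4}$. The local maximum estimate for linear equations in divergence form \cite[Chapter VI]{Li} gives
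$$\rho_i(0,0)\leq C_\eta\int_{-1/4}^0\int_{B_{1/4}}\rho_i\,dx\,dt\leq C_\eta M .$$
This proves Lemma \ref{le:reg}. \qed

\begin{thebibliography}{99}
\bibitem{BCC} A. Blanchet, E. A. Carlen and J. A. Carrillo, Functional inequalities, thick tails and asymptotics for the critical mass Patlak--Keller--Segel model, J. Funct. Anal. \textbf{262} (2012), 2142--2230.
\bibitem{BCM} A. Blanchet, J. A. Carrillo and N. Masmoudi, Infinite time aggregation for the critical Patlak--Keller--Segel model in $\RR^2$, Comm. Pure Appl. Math. \textbf{61} (2008), 1449--1481.
\bibitem{BC} F. Buseghin and C. Collot, Determination of the long-time dynamics for the 2D Keller--Segel equation at critical mass, arXiv:2606.20866.
\bibitem{CC} V. Calvez and J. A. Carrillo, Refined asymptotics for the subcritical Keller--Segel system and related functional inequalities, Proc. Amer. Math. Soc. \textbf{140} (2012), 3515--3530.
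\bibitem{CL} E. Carlen and M. Loss, Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$, Geom. Funct. Anal. \textbf{2} (1992), 90--104.
\bibitem{CK} S. Chanillo and M. K.-H. Kiessling, Conformally invariant systems of nonlinear PDE of Liouville type, Geom. Funct. Anal. \textbf{5} (1995), 924--947.
\bibitem{CSW} M. Chipot, I. Shafrir and G. Wolansky, On the solutions of Liouville systems, J. Differential Equations \textbf{140} (1997), 59--105.
\bibitem{CEV} C. Conca, E. Espejo and K. Vilches, Remarks on the blowup and global existence for a two species chemotactic Keller--Segel system in $\RR^2$, European J. Appl. Math. \textbf{22} (2011), 553--580.
\bibitem{DDDMW} J. D\'avila, M. del Pino, J. Dolbeault, M. Musso and J. Wei, Existence and stability of infinite time blow-up in the Keller--Segel system, Arch. Ration. Mech. Anal. \textbf{248} (2024); arXiv:1911.12417.
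\bibitem{dPMW} M. del Pino, M. Musso and J. Wei, Infinite-time blow-up for the 3-dimensional energy-critical heat equation, Anal. PDE \textbf{13} (2020), 215--274.
\bibitem{GM} T.-E. Ghoul and N. Masmoudi, Minimal mass blowup solutions for the Patlak--Keller--Segel equation, Comm. Pure Appl. Math. \textbf{71} (2018), 1957--2015.
\bibitem{GNT} S. Gustafson, K. Nakanishi and T.-P. Tsai, Asymptotic stability, concentration, and oscillation in harmonic map heat-flow, Landau--Lifshitz, and Schr\"odinger maps on $\RR^2$, Comm. Math. Phys. \textbf{300} (2010), 205--242.
\bibitem{HT} S. He and E. Tadmor, Multi-species Patlak--Keller--Segel system, Indiana Univ. Math. J. \textbf{70} (2021), 1577--1624.
\bibitem{KW} D. Karmakar and G. Wolansky, On the critical mass Patlak--Keller--Segel system for multi-species populations: global existence and infinite time aggregation, Indiana Univ. Math. J. \textbf{71} (2022).
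\bibitem{Li} G. M. Lieberman, Second order parabolic differential equations, World Scientific, 1996.
\bibitem{LZ} C.-S. Lin and L. Zhang, Profile of bubbling solutions to a Liouville system, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{27} (2010), 117--143.
\bibitem{LNY} J. L\'opez-G\'omez, T. Nagai and T. Yamada, Non-trivial $\omega$-limit sets and oscillating solutions in a chemotaxis model in $\RR^2$ with critical mass, J. Funct. Anal. \textbf{266} (2014), 3455--3507.
\bibitem{PQS} P. Pol\'a\v{c}ik, P. Quittner and Ph. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems. Part II: parabolic equations, Indiana Univ. Math. J. \textbf{56} (2007), 879--908.
\bibitem{SS} T. Senba and T. Suzuki, Chemotactic collapse in a parabolic-elliptic system of mathematical biology, Adv. Differential Equations \textbf{6} (2001), 21--50.
\bibitem{SW} I. Shafrir and G. Wolansky, Moser--Trudinger and logarithmic HLS inequalities for systems, J. Eur. Math. Soc. \textbf{7} (2005), 413--448.
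\bibitem{We} D. Wei, Global well-posedness and blow-up for the 2-D Patlak--Keller--Segel equation, J. Funct. Anal. \textbf{274} (2018), 388--401.
\bibitem{Wo} G. Wolansky, Multi-components chemotactic system in the absence of conflicts, European J. Appl. Math. \textbf{13} (2002), 641--661.
\end{thebibliography}

\end{document}
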